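\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\dist}{\operatorname{dist}}
\def\H{\mathbb H}

\begin{document}

\title{$L^p$ Estimates for the $\dbar$-Problem on Pseudoconvex Reinhardt Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every bounded pseudoconvex Reinhardt domain in $\C^n$ has a linear solution operator for $\dbar$ on $(0,1)$-forms that is bounded on $L^p$, provided $1\le p<\frac{3n-2}{n-2}$. The boundary is arbitrary. This extends the theorem of Khanh and Nguyen on rational Hartogs triangles.

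We also prove that the range is exact. For each $n\ge3$ there is such a domain on which no linear solution operator is bounded on $L^p$ for any $p\ge\frac{3n-2}{n-2}$.
\end{abstract}

\section{Introduction}

A domain $\Omega\subset\C^n$ is \textit{Reinhardt} if it is invariant under rotation of each coordinate. The best known singular pseudoconvex examples are the Hartogs triangles
\[ \H_\gamma=\{z\in\C^2:|z_1|^\gamma<|z_2|<1\},\qquad \gamma>0. \]
By a \textit{solution operator} we mean a linear map $T$, defined on $\dbar$-closed $(0,1)$-forms, such that $\dbar Tf=f$.

H\"ormander's theorem gives a solution operator bounded on $L^2$ on every bounded pseudoconvex domain. Estimates in other $L^p$ spaces can fail \cite{FoSi91,Be93}. They are also hard to reach through the Bergman projection, which for irrational $\gamma$ is bounded on $L^p(\H_\gamma)$ only at $p=2$ \cite{EdMc17}. The results closest to ours are the following.
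\begin{itemize}
\item Chen and McNeal \cite{ChMc20} proved $L^p$ estimates on $\H_1$ under an additional condition on the data. Zhang \cite{Zha24} removed the condition for $4\le p<\infty$.
\item Khanh and Nguyen \cite{KhNg26} obtained a bounded solution operator on $L^p(\H_\gamma)$ for rational $\gamma$ and $1<p<\infty$, by lifting the equation to a product of discs.
\item B\'ekoll\'e, Bonami, Garrig\'os and Ricci \cite{BBGR04} related the Bergman projection on the tube over the light cone to Littlewood--Paley inequalities. Using the decoupling theorem of Bourgain and Demeter \cite{BoDe15}, Bonami and Nana \cite{BoNa15} found its exact $L^p$ range. The upper endpoint of that range is
\[ p_n=\frac{3n-2}{n-2}=3+\frac4{n-2}. \]
\end{itemize}

Our first result treats all bounded pseudoconvex Reinhardt domains in all dimensions. We put $p_2=\infty$.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $1\le p<p_n$. Every bounded pseudoconvex Reinhardt domain $\Omega\subset\C^n$ has a solution operator $T_p$ with
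\[ \|T_pf\|_{L^p(\Omega)}\le C_{n,p}\,\Big(\sup_\Omega|z|\Big)\,\|f\|_{L^p_{(0,1)}(\Omega)}. \]
\end{theorem}

This is a case of the weighted Theorem \ref{thm:weighted}. A general Reinhardt domain is not covered by a product, so we work on the tube over its logarithmic image. There we prove a Poincar\'e inequality for $\dbar$ in the Hilbert metric of the base. The proof localizes the frequency one variable at a time. Each step uses a decoupling inequality for arbitrary convex bodies, which we prove in full.

Our second result shows that the range cannot be enlarged, even by its endpoint.

\begin{theorem}\label{thm:sharp}
For $n\ge3$ there is a bounded pseudoconvex Reinhardt domain in $\C^n$ on which no solution operator is bounded on $L^p$ for any $p\in[p_n,\infty]$.
\end{theorem}

\begin{corollary}
Let $n\ge2$ and $1\le p<\infty$. Every bounded pseudoconvex Reinhardt domain in $\C^n$ has an $L^p$-bounded solution operator if and only if $(n-2)p<3n-2$. This holds in all dimensions at once if and only if $p\le3$.
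\end{corollary}

Like the theorem of \cite{KhNg26}, these statements concern linear operators. We do not determine for which $p\ge p_n$ each individual equation still has a solution in $L^p$.

Section 2 contains the estimate on tubes. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Sections 3 and 4. The Appendix contains the decoupling inequality and uses only the geometric facts at the start of Section 2.

We write $A\lesssim B$ for $A\le CB$, where $C$ never depends on the convex sets or functions involved, and $A\sim B$ for the two-sided bound. When a large parameter $P$ or $T$ is present, $A\lessapprox B$ allows in addition a fixed power of its logarithm. The spectrum of a function is the support of its Fourier transform. The norm $\|m\|$ of a Fourier multiplier is the total variation of its kernel. The space $L^p(\Omega,\phi)$ is taken with respect to $\phi\,dV$.

\section{Estimates for the $\dbar$-problem on tubes}

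Let $K\subset\R^d$ be bounded, open and convex. The Macbeath region at $a\in K$ is
\[ M_K(a)=(K-a)\cap(a-K). \]
Let $v_K(a)$ be its volume, $|h|_a=|h|_{a,K}$ the norm with this unit ball, and $|\xi|^*_a$ the dual norm. These norms define a length metric $\delta_K$, comparable to the Hilbert metric, with closed balls $B_K(a,r)$. An affine map of $K$ into $K'$ does not increase norms or distances. Since $a$ is a convex combination of $b$ and $a-(b-a)/|b-a|_a\in\overline K$, we have
\begin{equation}\label{eq:basic}
|h|_a\le(1+|b-a|_a)\,|h|_b .
\end{equation}
Integration along paths gives
\begin{equation}\label{eq:harnack}
|h|_a\le e^{\delta_K(a,b)}|h|_b,\quad |b-a|_a\le e^{\delta_K(a,b)}-1,\quad \delta_K(a,b)\lesssim\log(1+|b-a|_a+|b-a|_b).
\end{equation}
For the last bound, note that $|b-a|_{a+t(b-a)}\le\min\{1/t,2|b-a|_a\}$ for $t\le\frac12$. Likewise, a positive affine function on $K$ changes by a factor at most $e^{\delta_K(a,b)}$ between $a$ and $b$. By \eqref{eq:harnack} and Schur's test, the averages
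\[ \mathcal A_rG(x)=\frac1{r^dv_K(x)}\int_{B_K(x,r)}G \]
have norm at most $Ce^{Cr}$ on every $L^p(K)$.

We say that $\xi\in\R^d$ is \textit{$A$-matched} with $a$ in $K$ if
\begin{equation}\label{eq:match}
|b-a|_a\le A\big(A+\xi\cdot(a-b)\big)\qquad\text{for all }b\in K.
\end{equation}
This implies $|\xi|_a^*\le A$. It is preserved when $K$ is replaced by an affine slice through $a$.

We use the universal barrier of Nesterov and Nemirovskii \cite[Chapter 2]{NeNe94}. It is a smooth strictly convex function $\Phi$ on $K$, tending to infinity at $\partial K$, such that
\[ \nabla^2\Phi(a)[h,h]\sim|h|_a^2,\qquad |\nabla^3\Phi[h,h,h]|\le2\,\nabla^2\Phi[h,h]^{3/2},\qquad \nabla\Phi(a)\cdot(b-a)\le\vartheta \]
for $a,b\in K$. Here $\vartheta$ and the implicit constants depend only on $d$. Put $\xi_y=\nabla\Phi(y)$, and define the \textit{tile} $\omega_y=\{\xi:|\xi-\xi_y|_y^*\le c_0\}$.

\begin{lemma}\label{lem:tiles}
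If $c_0=c_0(d)$ is small enough, the following hold.
\begin{itemize}
\item[(i)] If $|\xi-\xi_y|_y^*\le4c_0$, then $\xi$ is $C$-matched with $y$. If $\xi$ is also $A$-matched with $a$, then $\delta_K(a,y)\lesssim\log(2+A)$.
\item[(ii)] There are functions $\chi_K(y,\cdot)\ge0$, supported in $\omega_y$, with $\int_K\chi_K(y,\xi)\,dy=1$ for all $\xi$, and such that for $x,y\in K$ and $0\le t\le1$,
\[ \big\|\chi_K(y,\xi)e^{t(x-y)\cdot\xi}\big\|\lesssim v_K(y)^{-1}e^{-t\,\xi_y\cdot(y-x)/2}. \]
\end{itemize}
\end{lemma}

\begin{proof}
Write $b=y+lh$ with $\nabla^2\Phi(y)[h,h]=1$ and $l\geq0$, and let $\varphi(t)=\Phi(y+th)$. Then $\varphi''(t)\ge(1+t)^{-2}$. If $l\ge2$, this gives $\varphi'(0)+\frac12\le\varphi'(1)\le\vartheta/(l-1)$. Hence $l/2\le1+2\vartheta+\xi_y\cdot(y-b)$ for every $l$, and $\xi_y$ is $C$-matched with $y$. A small change of $\xi$ is absorbed by the left side of \eqref{eq:match}. If $\xi$ is matched with both $a$ and $y$, adding the two inequalities bounds $|a-y|_a+|a-y|_y$ by a power of $2+A$. This proves (i).

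Let $\tilde\chi(y,\cdot)$ be a standard bump adapted to a small Hessian ellipsoid about $\xi_y$, and put $\chi_K=\tilde\chi/\int\tilde\chi(y',\cdot)\,dy'$. The map $y\mapsto\xi_y$ is onto $\R^d$, and
\begin{equation}\label{eq:lip}
|\xi_{y'}-\xi_y|_y^*\lesssim\delta_K(y,y')\qquad\text{if }\delta_K(y,y')\le1.
\end{equation}
Together with (i), this shows that on $\omega_y$ the denominator is $\sim v_K(y)$, and that its derivatives at the scale of $\omega_y$ are $O(v_K(y))$. Finally $|x-y|_y\lesssim1+(\xi_y\cdot(y-x))_+$. So for small $c_0$, the function $e^{t(x-y)\cdot\xi}$ and its first $d+1$ derivatives at that scale are $O(e^{-t\xi_y\cdot(y-x)/2})$ on $\omega_y$.
\end{proof}

Now let $\Gamma\subset\R^n$ be bounded, open and convex, and write $\zeta=x+i\theta$. We consider finite sums
\[ u(x)=u(x,\theta)=\sum_\xi u_\xi(x)e^{i\xi\cdot\theta},\qquad \xi\in\R^n,\quad u_\xi\in C^\infty(\overline\Gamma). \]
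Let $\|u(x)\|^p$ be the mean value of $|u(x,\cdot)|^p$ over $\R^n$. Put
\[ D=-i\nabla_\theta,\qquad g=\nabla_xu-Du=2\,\partial u/\partial\bar\zeta,\qquad G(x)=\sup_{|h|_x\le1}\|h\cdot g(x)\|, \]
\[ \Pi u(x)=\int_\Gamma\chi_\Gamma(y,D)e^{(x-y)\cdot D}u(y)\,dy. \]
Then $\Pi u$ is holomorphic in $\zeta$, and $\Pi u=u$ if $u$ is holomorphic.

\begin{theorem}\label{thm:tube}
If $n\ge2$ and $1\le p<p_n$, then
\[ \int_\Gamma\|u(x)-\Pi u(x)\|^p\,dx\le C_{n,p}\int_\Gamma G(x)^p\,dx. \]
\end{theorem}

We work on slices $K\subset\R^k$ of $\Gamma$, obtained by fixing the last $n-k$ coordinates. Multipliers on $\R^k$ act in the first $k$ variables. Values of $u$ are compared by the identity
\[ u(x)-e^{(x-y)\cdot D}u(y)=\int_0^1e^{t(x-y)\cdot D}(x-y)\cdot g(x+t(y-x))\,dt. \]
Let $Q\subset K$ be open and convex with $M_Q(x)=M_K(x)$, and let $Y\subset B_Q(x,R)$. The identity, Lemma \ref{lem:tiles}(ii) and the substitution $y\mapsto x+t(y-x)$ give
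\begin{equation}\label{eq:move}
\Big\|\int_Y\chi_Q(y,D)\big(u(x)-e^{(x-y)\cdot D}u(y)\big)dy\Big\|\le C_R\,\mathcal G_R(x),\qquad \mathcal G_R=\int_0^{2e^R}\mathcal A_rG\,dr.
\end{equation}
Here $\|\mathcal G_R\|_{L^p(K)}\le C_R\|G\|_{L^p(K)}$.

The next lemma passes from matching in $k-1$ variables to matching in $k$ variables.

\begin{lemma}\label{lem:step}
Let $1\le k\le n$, $1\le p<p_n$, $A\ge1$ and $\varepsilon>0$. For $x\in K$, let $S_x$ be the set of $\xi\in\R^k$ with $|\xi|_x^*\le A$ that are $A$-matched with $x$ in $\{b\in K:b_k=x_k\}$. There are $P=P(n,p,A,\varepsilon)\ge A$, multipliers $\kappa_x$ on $\R^k$ and a function $E$ on $K$ such that
\begin{itemize}
\item[(i)] $\|\kappa_x\|\le C_P$, and $\kappa_x(\xi)=0$ unless $\xi$ is $P$-matched with $x$ in $K$;
\item[(ii)] $\|m(D)(1-\kappa_x(D))u(x)\|\le\|m\|E(x)$ for each multiplier $m$ vanishing off $S_x\times\R^{n-k}$;
\item[(iii)] $\|E\|_{L^p(K)}\le\varepsilon\big\|\,\|u\|\,\big\|_{L^p(K)}+C_P\|G\|_{L^p(K)}$.
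\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ be large and $L=\log^2P$. Fix $x$ and put $Q=K\cap(x+PM_K(x))$. The objects $\xi_y$ and $\omega_y$ are taken in $Q$, and $v=v_K$.

\smallskip
\noindent\textit{Step 1: the multiplier.} Set
\[ Y_0=\{y\in Q:\xi_y\cdot(y-x)\le L,\ |y-x|_x\le\sqrt P\},\qquad \kappa_x=\int_{Y_0}\chi_Q(y,\cdot)\,dy. \]
For $y\in Y_0$, matching gives $|x-y|_{y,Q}\lesssim L$. Hence $\delta_Q(x,y)\lesssim\log P$, and $\|\kappa_x\|\le C_P$. If $\xi\in\omega_y$, then $\xi\cdot(y-x)\lesssim L$. So \eqref{eq:basic} and Lemma \ref{lem:tiles}(i) give
\[ |b-x|_x\le C\sqrt P\,\big(CL+\xi\cdot(x-b)\big),\qquad b\in Q. \]
For $b\in K\setminus Q$, apply this at the point of $[x,b]$ whose $|\cdot|_x$-distance from $x$ is $P/2$. It yields $|b-x|_x\le2C\sqrt P\,\xi\cdot(x-b)$. This proves (i).

Let $Y$ be the set of $y\in Q\setminus Y_0$ whose tile meets $S_x$. Then
\[ m(D)(1-\kappa_x(D))u(x)=m(D)\int_Y\chi_Q(y,D)u(x)\,dy. \]
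For $y\in Y$, matching gives $|x-y|_{y,Q}\lesssim AP$, so $Y\subset B_Q(x,R)$ with $R=C\log P$. By \eqref{eq:move} we may replace $u(x)$ by $e^{(x-y)\cdot D}u(y)$, with error $C_P\mathcal G_R(x)$. By Lemma \ref{lem:tiles}(ii), the points with $\xi_y\cdot(y-x)>L$ then contribute at most $P^Ce^{-L/2}(\mathcal A_R\|u\|)(x)$. This is acceptable in (iii) for large $P$. The remaining points form a set $Y_1$ on which
\begin{equation}\label{eq:Y1}
\xi_y\cdot(y-x)\le L,\qquad |x-y|_{y,Q}\lesssim L,\qquad \sqrt P<|y-x|_x<P.
\end{equation}

\smallskip
\noindent\textit{Step 2: decoupling.} For a large constant $C_1$, let
\[ \mathcal K=\Big\{\xi\in\R^k:\sup_{b\in Q}\xi\cdot(b-x)<C_1L\Big\}. \]
Since $Q\supset x+M_K(x)$, we have $|\mathcal K|\lessapprox1/v(x)$. For $y\in Y_1$,
\begin{equation}\label{eq:dual}
\{|\eta|^*_{y,Q}\le4c_0\}\subset M_{\mathcal K}(\xi_y)\subset\{|\eta|_{y,Q}^*\le CL\}.
\end{equation}
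The first inclusion follows from Lemma \ref{lem:tiles}(i) and \eqref{eq:Y1}. For the second, let $\xi_y\pm\eta\in\mathcal K$ and $b\in y+M_Q(y)$. Then $|\eta\cdot(b-x)|\le C_1L-\xi_y\cdot(b-x)\le C_1L+C$, and we subtract the case $b=y$.

Partition $Y_1$ into sets $Y^i\subset B_Q(y_i,c)$, where $c$ is small and the points $y_i\in Y_1$ are $c$-separated. Put
\[ f_i=\int_{Y^i}\chi_Q(y,D)e^{(x-y)\cdot D}u(y)\,dy,\qquad\text{so that}\qquad \|f_i\|^p\lesssim\frac1{v_Q(y_i)}\int_{Y^i}\|u(y)\|^pdy. \]
By \eqref{eq:lip} and \eqref{eq:dual}, the spectrum of $f_i$ in the first $k$ variables lies in $B_{\mathcal K}(\xi_{y_i},1)$. The tiles $\omega_{y_i}$ have bounded overlap. So by \eqref{eq:dual}, a unit ball of $\mathcal K$ contains $\lessapprox1$ of the points $\xi_{y_i}$. Thus the $f_i$ split into $\lessapprox1$ families in the sense of the Appendix. Moreover $|\xi_{y_i}|_{\xi_{y_i},\mathcal K}\lesssim|\xi_{y_i}|^*_{y_i,Q}\lesssim1$.

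The hypothesis $p<p_n$ lets us fix $\beta$ with
\[ \frac{(p-1)(n-2)}{2n}<\beta<1. \]
Apply Lemma \ref{lem:cone}(ii) with $o=0$, or Theorem \ref{thm:dec} if $k=1$. By \eqref{eq:basic} and \eqref{eq:Y1}, the set $CL\,M_Q(y)$ contains $M_K(x)$ and $\pm(y-x)$. Hence $v_Q(y)\gtrapprox\sqrt P\,v(x)$, and
\begin{equation}\label{eq:gain}
\Big\|\sum f_i\Big\|^p\lessapprox\sum\Big(\frac{v_Q(y_i)}{v(x)}\Big)^\beta\|f_i\|^p\lessapprox\frac{P^{-(1-\beta)/2}}{v(x)}\int_{Y_1}\|u(y)\|^pdy.
\end{equation}

\smallskip
\noindent\textit{Step 3: integration in $x$.} Let $y\in Y_1$. Since $y+(y-x)/(CL)\in Q$, we have $|y-x|_x\le P(1-1/(CL))$. Also $M_K(y)\subset(1+P)M_K(x)$. Hence $M_K(y)\subset CL\,M_Q(y)$. So, with $\Lambda=CL$ and all norms now taken in $K$, the pair $(x,y)$ lies in
\[ \mathcal R=\{(x,y):|x-y|_y\le\Lambda,\ |y-x|_x\le P,\ |\xi|_y^*\le\Lambda\text{ for some }\xi\in S_x\}. \]
We enlarge $Y_1$ accordingly in \eqref{eq:gain}, and define $E(x)$ as the sum of the three bounds obtained. It remains to show that for each $y$,
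\begin{equation}\label{eq:count}
\int_{\{x:(x,y)\in\mathcal R\}}\frac{dx}{v(x)}\lessapprox1.
\end{equation}

Let $a(x)=\sup\{h_k:h\in M_K(x)\}$, and let $v'(x)$ be the $(k-1)$-volume of $M_K(x)\cap\{h_k=0\}$. Then $v\gtrsim av'$. Let $W=K\cap(y+2\Lambda M_K(y))$, with slices $W_s=W\cap\{b_k=s\}$ for $s$ in an interval $I$. Note that $|I|\le4\Lambda a(y)$.

Take $(x,y)\in\mathcal R$ and $s=x_k$, so that $x\in W_s$. For $b\in W_s$ we have $|\xi\cdot(x-b)|\le3\Lambda^2$. The definition of $S_x$ then gives $|b-x|_x\lessapprox1$. Thus $|W_s|\lessapprox v'(x)$. Choose $b$ to be the midpoint of two points of $W$ at heights $s\pm\frac12\dist(s,\partial I)$. Then \eqref{eq:basic} gives $a(x)\gtrapprox a(b)\ge\frac12\dist(s,\partial I)$. It also gives $a(x)\ge a(y)/(1+P)$. Hence the integral in \eqref{eq:count} is
\[ \lessapprox\int_I\frac{ds}{\dist(s,\partial I)+a(y)/P}\lessapprox1. \qedhere\]
\end{proof}

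\begin{proof}[Proof of Theorem \ref{thm:tube}]
Subtracting $\Pi u$, we may assume $\Pi u=0$. Fix $x$, and make a real linear change of $\zeta$ so that the John ellipsoid of $M_\Gamma(x)$ is the unit ball. Truncating the Newton kernel of $\C^n$ writes the Dirac mass as $\varphi+\sum\partial N_j/\partial\bar\zeta_j$. Here $\varphi$ is smooth, $|N_j|\lesssim|\zeta|^{1-2n}$, and all are supported in $|\zeta|<\frac14$.

Let $\kappa^0_x$ be a bump at scale $A_0$, equal to $1$ near $0$ and supported in $|\xi|_x^*\le A_0$. Since $\varphi$ is smooth and $\int|N_j(h+i\theta)|\,d\theta\lesssim|h|^{1-n}$, we get
\[ \|(1-\kappa_x^0(D))u(x)\|\le E_0(x):=CA_0^{-1}(\mathcal A_1\|u\|)(x)+C\mathcal G_1(x). \]
Fix $A_0$ so that the first term has $L^p$ norm at most $\frac14\big\|\,\|u\|\,\big\|_{L^p}$.

For $k=1,\dots,n$ in turn, apply Lemma \ref{lem:step} to the $k$-dimensional slices of $\Gamma$ with $A=A_{k-1}$. Call its output $A_k=P$, $\kappa_x^k$ and $E_k$. The product $m^k_x=\kappa_x^0\cdots\kappa_x^k$ has norm at most some constant $C_k$, and $m_x^{k-1}$ has the support required in (ii) at step $k$. At that step we take $\varepsilon=1/(4nC_{k-1})$. Then
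\[ \|u(x)\|\le E_0(x)+\sum_{k=1}^nC_{k-1}E_k(x)+\|m_x^n(D)u(x)\|. \]
The multiplier $m_x^n$ vanishes unless $\xi$ is $A_n$-matched with $x$ in $\Gamma$. By Lemma \ref{lem:tiles}(i) and $\Pi u=0$, there is a constant $R$ such that
\[ m_x^n(D)u(x)=m_x^n(D)\int_{B_\Gamma(x,R)}\chi_\Gamma(y,D)\big(u(x)-e^{(x-y)\cdot D}u(y)\big)dy. \]
This is controlled by \eqref{eq:move}. Altogether $\big\|\,\|u\|\,\big\|_{L^p}\le\frac12\big\|\,\|u\|\,\big\|_{L^p}+C\|G\|_{L^p}$, and the left side is finite.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

After a dilation we may assume $\Omega\subset\D^n$. Let $\Omega^*=\Omega\cap(\C^*)^n$, and let $\mathcal I$ be the set of $j$ for which $\Omega$ meets $\{z_j=0\}$. We use two standard consequences of pseudoconvexity \cite[\S1.11]{JaPf08}. The logarithmic image $\Gamma\subset(-\infty,0)^n$ of $\Omega^*$ is convex. For $j\in\mathcal I$, the slice of $\Omega$ through $z$ in the variable $z_j$ is a disc centered at $0$. Let $r_j(z)$ be the radius of this disc, and put $r_j(z)=|z_j|$ for $j\notin\mathcal I$. Theorem \ref{thm:main} follows from the case $\mu=0$ of the next result.

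\begin{theorem}\label{thm:weighted}
Let $1\le p<p_n$, and let $\phi=\prod|z_j|^{\mu_j}$ with $\mu_j\in\R$ and $\mu_j=0$ for $j\in\mathcal I$. There is a solution operator $T$ on $\Omega$ such that
\[ \|Tf\|_{L^p(\Omega,\phi)}\le C_{n,p}\sum_{j=1}^n\big\|r_j\log(e/r_j)\,f_j\big\|_{L^p(\Omega,\phi)} \]
for all $\dbar$-closed forms $f=\sum f_j\,d\bar z_j$ for which the right side is finite.
\end{theorem}

On $\H_\gamma$ we have $r_1=|z_2|^{1/\gamma}$ and $r_2=|z_2|$. So this also gives the weighted estimate \cite[Theorem 3.1]{KhNg26} for all real $\gamma>0$, with a logarithm in place of a small power.

\begin{proof}
We first solve on $\Omega^*$, and then remove the poles along the coordinate hyperplanes. The form $f$ is locally in $L^p$. By pseudoconvexity and interior regularity, it has a solution $u_0\in L^p_{\rm loc}(\Omega)$. Put $b_j=(\mu_j+2)/p$ and $U_0=e^{b\cdot\zeta}u_0(e^\zeta)$. This substitution turns the norm of $L^p(\Omega,\phi)$ into a multiple of the unweighted norm on the tube over $\Gamma$. The frequencies of $U_0$ lie in $b+\Z^n$, and $g_j=2e^{b\cdot\zeta}\bar z_jf_j$.

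Exhaust $\Gamma$ by convex open sets $\Gamma_\nu\Subset\Gamma$. Since $M_{\Gamma_\nu}(x)\subset\{|h_j|<|x_j|\text{ for all }j\}$, we have $G\le\sum|x_j|\,\|g_j\|$. Also $|z_j|\log(1/|z_j|)\le r_j\log(e/r_j)$. Approximate $U_0$ by Fej\'er means in $\theta$ and mollification in $x$. By Theorem \ref{thm:tube} on $\Gamma_\nu$, the images of these approximations under $1-\Pi$ converge in $L^p$. The limit gives a solution $u_\nu$ over $\Gamma_\nu$. It depends only on $f$, is linear in $f$, and satisfies the required bound.

The functions $u_\nu-u_0$ are holomorphic and eventually bounded on each compact subset of $\Omega^*$. They converge locally uniformly along a fixed free ultrafilter. This gives a solution $u$ on $\Omega^*$, linear in $f$, which satisfies the bound by Fatou's lemma.

For $j\in\mathcal I$, let
\[ Q_ju(z)=\frac1{2\pi}\int_0^{2\pi}e^{it}u(z_1,\dots,e^{it}z_j,\dots,z_n)\,dt. \]
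These are commuting contractions of $L^p(\Omega,\phi)$, and they annihilate functions holomorphic on the $z_j$-discs. So $Q_ju_0$ is $Q_j$ applied to the Cauchy transform of $f_j$ on these discs. It is therefore independent of the choice of $u_0$, and $\|Q_ju_0\|_{L^p(\Omega,\phi)}\lesssim\|r_jf_j\|_{L^p(\Omega,\phi)}$ by Young's inequality. With $Q=\prod_{j\in\mathcal I}(1-Q_j)$, define
\[ Tf=Qu+(1-Q)u_0=u_0+Q(u-u_0). \]
The first expression shows that $T$ is linear and satisfies the bound. The function $u-u_0$ is holomorphic on $\Omega^*$ and locally integrable on $\Omega$. So its Laurent exponents satisfy $\alpha_j\ge-1$ for $j\in\mathcal I$. Since $Q$ deletes the terms with some such $\alpha_j=-1$, the function $Q(u-u_0)$ is holomorphic on $\Omega$. Hence $\dbar Tf=f$.
\end{proof}

\begin{remark}
The operator must depend on $p$. On $\H_1$, let $u_\varepsilon=\psi(|z_2|/\varepsilon)z_2^{-2}$, where $\psi$ is smooth, $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. Since $z_2^{-2}\notin L^2(\H_1)$, every $L^2$ solution of $\dbar u=\dbar u_\varepsilon$ has $u_\varepsilon$ as a Fourier component. Thus $\|u\|_p\gtrsim1$, while $\|\dbar u_\varepsilon\|_p\sim\varepsilon^{4/p-3}$. So no solution operator is bounded on both $L^2$ and $L^p$ if $p<4/3$. In particular, for such $p$ the operator in \cite[Corollary 1.3]{KhNg26} cannot be an extension of the canonical solution.
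\end{remark}

\section{Proof of Theorem \ref{thm:sharp}}

The domain lies over a truncated light cone, and the test functions are periodic versions of the focusing example for decoupling. Put $m=n-2$, write $(\log|z_1|,\dots,\log|z_n|)=(t,y,s)\in\R\times\R^m\times\R$, and let
\[ \Omega=\{z\in(\C^*)^n:0<t<4,\ |y|^2/t<s<17\}. \]
It is logarithmically convex and relatively compact in $(\C^*)^n$, hence pseudoconvex. For a large integer $J$ and $j\in\Z^m$ with $|j|\le J$, consider the monomials
\[ E_j=z_1^{-|j|^2}z_2^{2Jj_1}\cdots z_{n-1}^{2Jj_m}z_n^{-J^2}. \]
In the variables $\eta=Jy/t$ and $\tau=J^2(s-|y|^2/t)>0$,
\begin{equation}\label{eq:Ej}
|E_j|=e^{-t|j-\eta|^2-\tau},\qquad dy\,ds=J^{-n}t^m\,d\eta\,d\tau.
\end{equation}
The region $0<t<4$, $|\eta|\le2J$, $0<\tau<1$ lies in $\Omega$.

Suppose that $T$ is a solution operator bounded on $L^p$. Let $\psi(t)$ be smooth, equal to $1$ for $t\le1$ and to $0$ for $t\ge2$. For a positive integer $L$, put $f_j=\dbar(\psi z_1^LE_j)$. Let $u_j$ be the Fourier component of $Tf_j$ with the same frequency as $z_1^LE_j$. Then
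\[ u_j=(\psi-c_j)z_1^LE_j \]
for some constant $c_j$. If $R_\theta$ is pullback by a rotation, then $u_j$ is the average of $R_{-\theta}TR_\theta f_j$ over the torus. By linearity, $\|\sum u_j\|_p\le\|T\|\,\|\sum f_j\|_p$ for any set of indices.

Apply this to one index, and restrict the left side to $3<t<4$. By \eqref{eq:Ej}, $|c_j|e^{3L}J^{-n/p}\lesssim\|T\|e^{2L}J^{-n/p}$. So we can fix $L$ such that $|c_j|\le\frac12$ for all $j$ and $J$.

Now use all indices. The forms $f_j$ are supported in $1\le t\le2$, so \eqref{eq:Ej} gives
\[ \Big\|\sum f_j\Big\|_p\lesssim J^{(m-n)/p}. \]
For a lower bound on $\sum u_j$, fix $J^{-2}<t<1$, $|\eta|\le J/2$ and $\tau<1$. Let $j_0$ be a lattice point nearest to $\eta$. Write $(\theta_1,\theta',\theta_n)$ for the arguments of $z$, and put $\varphi=2J\theta'-2\theta_1j_0$. The map $(\theta_1,\theta')\mapsto(\theta_1,\varphi)$ preserves Haar measure, and
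\[ \Big|\sum u_j\Big|\sim\Big|\sum_{|j|\le J}(1-c_j)e^{-t|j-\eta|^2}e^{i(j-j_0)\cdot\varphi-i|j-j_0|^2\theta_1}\Big|. \]
At $(\theta_1,\varphi)=0$ the last sum has real part $\gtrsim t^{-m/2}$. On the set $|\theta_1|\le ct$, $|\varphi|\le c\sqrt t$, it changes by $O(c\,t^{-m/2})$. Taking $c$ small, we obtain for finite $p$
\[ \Big\|\sum u_j\Big\|_p^p\gtrsim J^{m-n}\int_{J^{-2}}^1t^{\,m+1+m/2-pm/2}\,dt. \]
The integral is unbounded as $J\to\infty$ exactly when $p\ge3+4/m=p_n$. For $p=\infty$ the lower bound is $\|\sum u_j\|_\infty\gtrsim J^m$. In both cases $T$ cannot be bounded. \qed

\appendix
\section{Decoupling on Convex Bodies}

An \textit{$A$-family} in $K\subset\R^d$ consists of finitely many points $a_j\in K$, at most $A$ in any unit ball of $\delta_K$, and functions $f_j\in L^p(\R^d)$ with spectrum in $B_K(a_j,A)$. Our estimate is the following.

\begin{theorem}\label{thm:dec}
Let $1\le p<\infty$, $\gamma_d:=\frac{(p-1)(d-1)}{2(d+1)}\le1$ and $\beta>\gamma_d$. For every bounded open convex $K\subset\R^d$ and every $A$-family,
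\begin{equation}\label{eq:dec}
\Big\|\sum f_j\Big\|_p^p\le C_{d,p,\beta,A}\sum\Big(\frac{|K|}{v_K(a_j)}\Big)^\beta\|f_j\|_p^p.
\end{equation}
\end{theorem}

For the ball this follows from \cite{BoDe15}, and uniform decoupling for planar convex curves is due to Roy \cite{Ro25}. Fourier decompositions into Macbeath regions also appear in \cite{BaPe26}. Our proof combines the broad--narrow method of Bourgain and Guth \cite{BoGu11}, the doubling scales of \cite{BoDe15}, and a pruning of amplitudes as in \cite{GMW24}.

We begin with four remarks, which follow from \eqref{eq:harnack}.
\begin{itemize}
\item[(a)] There is a multiplier $P_a$ of bounded norm, equal to $1$ on $B_K(a,A)$ and supported in $B_K(a,A+1)$. Similarly, a partition of unity splits each $f_j$ into $O(1)$ pieces with spectra in balls of any fixed small radius.
\item[(b)] Since the range of $\beta$ is open, it suffices to treat families with $|K|/v_K(a_j)\sim T$. These have $O(T)$ members. If $K$ is \textit{normalized}, meaning $B(0,1)\subset K\subset B(0,d)$, then $\dist(a_j,\partial K)\gtrsim1/T$.
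\item[(c)] If $K\subset K'$ and all $a_j$ lie in $B_{K'}(a,A)$, then $|K|$ may be replaced by $v_{K'}(a)$ in \eqref{eq:dec}. Indeed, replacing $K$ by $K\cap(a+CM_{K'}(a))$ does not change the Macbeath regions on the balls $B_K(a_j,A)$.
\item[(d)] By Fubini's theorem, \eqref{eq:dec} persists for functions of more variables whose spectra have the stated images under an affine projection. Multiplying by a slowly varying band-limited function and passing to the limit, we also get it for trigonometric polynomials with mean norms.
\end{itemize}

Given convex sets $K^0\supset\dots\supset K^N=K$, we arrange the $a_j$ in a \textit{tree}. The nodes of level $N$ are the $a_j$. The nodes of level $i$ form a maximal $1$-separated subset, for $\delta_{K^i}$, of those of level $i+1$. Each of the latter is attached to a parent within distance $1$. So the descendants of a node $a$ of level $i$ lie in $B_{K^i}(a,N)$.

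The first lemma lowers the dimension when the Macbeath regions are long in a fixed or a radial direction. The radial case follows an iteration of Pramanik and Seeger \cite{PrSe07}.

\begin{lemma}\label{lem:cone}
Let $d\ge2$ and $\gamma_{d-1}\le1$, and assume Theorem \ref{thm:dec} in dimension $d-1$. Then \eqref{eq:dec} holds in $\R^d$ with any $\beta>\gamma_{d-1}$, for $A$-families that satisfy one of these conditions.
\begin{itemize}
\item[(i)] There are an affine function $\lambda>0$ on $K$ and a vector $h$ with $\nabla\lambda\cdot h=1$, such that $\lambda(a_j)\le A$ and $|h|_{a_j}\le A$ for all $j$.
\item[(ii)] There is $o\in K$ with $|a_j-o|_{a_j}\le A$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $|K|/v_K(a_j)\sim T$. In case (ii), take $o=0$. By Lemma \ref{lem:tiles}, the function $\ell(a)=C-\xi_0\cdot a$ is positive on $K$ and satisfies $|a|_0\lesssim\ell(a)$. For any constant $C'$, the points with $\ell(a_j)\le C'$ lie within bounded distance of $0$, so there are $O(1)$ of them. By (b), the others fall into $O(\log T)$ classes with $\ell(a_j)\sim s\ge C'$. Fix a class, and put $\lambda(a)=-\xi_0\cdot a/s$.

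Let $X_j=h$ in case (i) and $X_j=a_j$ in case (ii). In both cases
\[ |X_j|_{a_j}\lesssim1,\qquad \nabla\lambda\cdot X_j\sim1,\qquad |\nabla\lambda|^*_{a_j}\lesssim1,\qquad|\lambda(a_j)|\lesssim1. \]
Use (a) to make the spectra small, sort them into $O(1)$ classes by the value of $\lambda(a_j)$, and move each $a_j$ slightly along $X_j$. We may then assume that all $a_j$ lie in one slice $K_0=K\cap\{\lambda=\text{const}\}$. Projection onto this hyperplane, along $h$ or from $0$, sends the spectrum of $f_j$ into $B_{K_0}(a_j,1)$.

Measure volume on the slice so that $d\lambda$ completes it to Lebesgue measure. The cone over $K_0$ with apex $a_j+cX_j$ shows that $|K|\gtrsim|K_0|$. The central section of $M_K(a_j)$ is its largest, so $v_K(a_j)\lesssim v_{K_0}(a_j)$. Hence $|K_0|/v_{K_0}(a_j)\lesssim T$, and case (i) follows from (d).

In case (ii), choose linear coordinates in which $K_0\subset\R^{d-1}$ is normalized and the spectra consist of points $t(b,1)$ with $b\in B_{K_0}(a_j,1)$ and $t\sim1$. Fix a large $N$ and let $\sigma=T^{-1/N}$. At the cost of a factor $O(\sigma^{-p})$, we cut in $t$ and dilate so that $|t-1|\le c\sigma$. Form the tree for $K^i=K_0+B(0,\sigma^i)$, $i<N$, and $K^N=K_0$. It has $O(1)$ nodes of level $0$. By convexity, $|\cdot|_{b,K^{i+1}}\lesssim\sigma^{-1}|\cdot|_{b,K^i}$ at all points $b$ that occur.

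Let $f_a$ be the sum of the $f_j$ descending from a node $a$ of level $i$. The affine map
\[ t(b,1)\mapsto a+t(b-a)=b+(t-1)(b-a) \]
moves the relevant points $b$ by $\delta_{K^{i+1}}$-distance at most $1$, if $c$ is small. By (c) and (d),
\[ \|f_a\|_p^p\lesssim\sum_{a'\text{ child of }a}\Big(\frac{v_{K^i}(a)}{v_{K^{i+1}}(a')}\Big)^\beta\|f_{a'}\|_p^p. \]
The ratios telescope, and the total constant is $O(T^{\beta+p/N})$. Since $N$ and $\beta>\gamma_{d-1}$ are arbitrary, this suffices.
\end{proof}

The second lemma is a Lipschitz form of the multilinear restriction estimate \cite{BCT06}, proved by the Loomis--Whitney iteration of \cite{Gu15,Be17}. Fix $\varpi(t)\sim(1+|t|)^{-2}$ with compact spectrum, for instance a sum of two translates of the Fej\'er kernel. Put $\varpi_r=r^{-1}\varpi(\cdot/r)$ and $W_r(x)=\prod\varpi_r(x_k)$.

\begin{lemma}\label{lem:multi}
Let $m=d-1\ge1$, $0<\sigma<\frac12$ and $R=\sigma^{-N}$ with $N\in\mathbb N$. For $1\le k\le d$, suppose that any two points of the spectrum of $F_k\in L^2(\R^d)$ satisfy $|\xi_k-\xi_k'|\le\sigma|\xi-\xi'|+C_0/R$. Then
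\[ \int\prod_k(|F_k|^2*W_1)^{1/m}\le C_{d,N,C_0}\int\prod_k(|F_k|^2*W_R)^{1/m}. \]
\end{lemma}

\begin{proof}
It suffices to pass from $W_r$ to $W_{r'}$, where $r'=r/\sigma\le R$. Let $b_k$ be $|F_k|^2$ convolved with $\varpi_r$ in every variable except $x_k$. It is nonnegative, and its spectrum lies in $|\xi_k|\lesssim1/r'$. So $b_k$ is dominated by its convolution $\tilde b_k$ with $\varpi_{r'}$ in $x_k$, and $|F_k|^2*W_r\lesssim\tilde b_k$. On a cube of side $r'$, the function $\tilde b_k$ is comparable to one independent of $x_k$. Its average there is $\lesssim|F_k|^2*W_{r'}(x)$ for every $x$ in the cube. Apply the Loomis--Whitney inequality on each cube and sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
For $d=1$ a family as in (b) has $O(1)$ members. Let $d\ge2$, and assume the theorem in dimension $m=d-1$. The map $(f_j)\mapsto\sum P_{a_j}f_j$ is bounded from $\ell^1(L^1)$ to $L^1$. By interpolation it therefore suffices to treat $\gamma_d=1$, that is,
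\[ p=3+4/m. \]
Then $\gamma_{d-1}<1$, so the induction hypothesis and Lemma \ref{lem:cone} are available with exponent $1$.

Let $\beta_0\le p-1$ be the infimum of the exponents for which \eqref{eq:dec} holds. Suppose $\beta_0>1$, and take $\beta>\beta_0$. For a family as in (b) with $\sum\|f_j\|_p^p\le1$, we show that $f=\sum f_j$ satisfies
\begin{equation}\label{eq:goal}
\|f\|_p^p\lesssim T^{\beta-c},
\end{equation}
with $c>0$ independent of $\beta$. This contradicts the choice of $\beta_0$.

\smallskip
\noindent\textit{Step 1: reductions.} Normalize $K$ and let $T$ be large. Let $\psi\neq0$ be a Schwartz function with $|\psi|\le1$ and small spectrum. Replacing $f_j$ by $f_j\,\psi((\cdot-x_0)/T)^2$, renormalizing, and integrating in $x_0$, we may assume also that $\|f_j\|_2\le T^C$.

Fix a large integer $J$, to be chosen in terms of $\beta_0$ and $d$. Put
\[ \sigma=T^{-1/(2^Jdp)},\qquad w_i=\sigma^{2^i},\qquad K^i=K+B(0,w_i)\quad(0\le i\le J),\qquad K^{J+1}=K. \]
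Implicit constants may depend on $J$, but exponents in factors $\sigma^{-C}$ depend only on $d$. The $O(w_J^{-d})$ points with $\dist(a_j,\partial K)\ge w_J$ contribute $O(T)$ to \eqref{eq:goal}, and we discard them. Every other $a_j$ has a unit vector $\nu_j$ with
\begin{equation}\label{eq:normal}
\nu_j\cdot(b-a_j)\le w_J\qquad\text{for all }b\in K.
\end{equation}
At a logarithmic cost, assume that for each $i\le J$ the semiaxes of the John ellipsoid of $M_{K^i}(a_j)$ are independent of $j$, up to a factor $2$. Write $v_{K^i}(a_j)\sim1/T_i$, so that $1/w_i\lesssim T_i\lesssim T$.

Form the tree, and let $r_i$ be the number of nodes of level $i$. Let $\mu_i$ be the largest number of balls $B_{K^i}(a,C_J)$ about these nodes that meet one Euclidean ball of radius $\sqrt{w_i}$. Here $C_J$ is a large constant. We claim that
\begin{equation}\label{eq:pack}
r_i\lesssim w_iT_i,\qquad r_i\mu_i\lesssim w_i^{-m/2}.
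\end{equation}
(The bound $r_i\lesssim w_i^{-m/2}$ is known \cite{AFM17}.)

Write $w=w_i$, and let $l_1\ge\dots\ge l_d\sim w$ be the semiaxes. The balls have bounded overlap and lie in the $O(w)$-neighborhood of $\partial K^i$. This neighborhood has volume $O(w)$, which gives the first bound. Its part in a Euclidean ball of radius $2\sqrt w$ has volume $O(w^{1+m/2})$. Each ball counted by $\mu_i$, with radius increased by $1$, occupies a volume $\gtrsim w\prod_{k\le m}\min\{l_k,\sqrt w\}$ of that part. So
\[ \mu_i\lesssim\prod_{k\le m}\max\{1,\sqrt w/l_k\}. \]
Let $\Phi$ be the barrier of $K^i$. The map $a\mapsto a+w\nabla\Phi(a)$ is injective. On the disjoint balls $B_{K^i}(a,\frac13)$ it is bounded and has Jacobian $\sim\prod_{k\le d}(1+w/l_k^2)$. Comparing volumes gives $r_i\prod_{k\le m}(l_k+w/l_k)\lesssim1$. The second bound in \eqref{eq:pack} follows.

\smallskip
\noindent\textit{Step 2: the narrow part.} Partition the unit sphere into $O(\sigma^{-C})$ sets $\alpha$ of diameter at most $\sigma^{2d}$, and pick $\nu_\alpha\in\alpha$. For a node $\tau$ of level $0$, let $f_\tau$ be the sum of the $f_j$ descending from it. Let $f_{\tau,\alpha}$ be the part with $\nu_j\in\alpha$. By (c),
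\begin{equation}\label{eq:ind}
\sum_\tau\|f_\tau\|_p^p+\sum_{\tau,\alpha}\|f_{\tau,\alpha}\|_p^p\lesssim(T/T_0)^\beta.
\end{equation}
Put $F^\sharp=(|F|^2*W_1)^{1/2}$ and $\psi_x=\psi(\sigma(\cdot-x))$. If $F$ has spectrum in a fixed ball, then $|F(y)|\lesssim(1+|x-y|)^dF^\sharp(x)$, and so $\|\psi_xF\|_p\lesssim\sigma^{-C}F^\sharp(x)$.

Fix $x$, and call $(\tau,\alpha)$ significant if $f^\sharp_{\tau,\alpha}(x)\ge\sigma^{C_2}\max f^\sharp_{\tau',\alpha'}(x)$. If $C_2=C_2(d)$ is large, the other pairs contribute at most $\max f^\sharp_{\tau',\alpha'}(x)$ to $\|\psi_xf\|_p$. There are two cases. Either $d$ significant pairs have $|\det(\nu_{\alpha_1},\dots,\nu_{\alpha_d})|\ge\sigma^{d-1}$, or all significant $\nu_\alpha$ lie within $\sigma$ of a hyperplane $e^\perp$.

In the second case, let $\mathcal T$ be the set of nodes that occur in significant pairs. We claim that
\begin{equation}\label{eq:narrow}
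\Big\|\sum_{\tau\in\mathcal T}\psi_xf_\tau\Big\|_p^p\lesssim T_0\sum_\tau\|\psi_xf_\tau\|_p^p.
\end{equation}
Let $\pi$ be the orthogonal projection onto $e^\perp$, and $K'=\pi K^0$. Group the $\tau\in\mathcal T$ around a maximal $1$-separated subset of the points $\pi\tau$ in $K'$. The theorem in dimension $d-1$ separates the groups, with weight $O(1/v_{K'}(a'))$ for the group around $a'$.

Within this group we may replace $K^0$ by $Z=K^0\cap\pi^{-1}(a'+CM_{K'}(a'))$, as in (c). Note that $|Z|\lesssim v_{K'}(a')$. Some descendant $a_j$ of the group has $|\nu_j\cdot e|\le2\sigma$. Put $\nu'=\pi\nu_j$ and
\[ \lambda(a)=\sigma^{-1}\sup_{b\in K^0}\nu'\cdot(b-a). \]
This function factors through $\pi$ and is positive on $K'$. It is $O(1)$ at $a_j$ by \eqref{eq:normal}, hence at every node of the group. Since $M_{K^0}(\tau)\supset B(0,\sigma)$, Lemma \ref{lem:cone}(i) applies with $h=-\sigma\nu'/|\nu'|^2$. It separates the nodes with weight $O(|Z|T_0)$. The product of the two weights is $O(T_0)$, which proves \eqref{eq:narrow}.

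Now integrate $\|\psi_xf\|_p^p$ against $\sigma^ddx$, and use \eqref{eq:ind} and $T_0\gtrsim1/\sigma$. We get
\begin{equation}\label{eq:BG}
\|f\|_p^p\lesssim\sigma^{\beta-1}T^\beta+\sigma^{-C}\max\int\min_{k\le d}(F_k^\sharp)^p.
\end{equation}
The maximum is over the tuples $F_k=f_{\tau_k,\alpha_k}$ that satisfy the determinant condition.

\smallskip
\noindent\textit{Step 3: pruning.} Fix such a tuple, and let $U=\{\min_kF_k^\sharp>\lambda\}$, where $\lambda$ is now a positive number. The $L^2$ and $L^\infty$ norms of $F_k^\sharp$ are at most $T^C$. So it suffices to bound $\lambda^p|U|$ for the $O(\log T)$ dyadic values $\lambda\in[T^{-C},T^C]$.

Fix $k$. At level $J+1$, let $F_{a_j}=f_j$ if $f_j$ occurs in $F_k$, and $F_{a_j}=0$ otherwise. For $i=J,\dots,0$ and nodes $a$ of level $i$, define
\[ G_a=\sum_{a'\text{ child of }a}F_{a'},\qquad F_a=P_a\big(G_a\mathbf 1_{\{h_{i,k}<|G_a|\le2h_{i,k}\}}\big),\qquad F_k^i=\sum_aF_a. \]
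Here $P_a$ is taken in $K^i$ and equals $1$ on the spectrum of $G_a$. The spectra stay in the balls $B_{K^i}(a,C_J)$.

Summing $F_k^i$ over all dyadic values of $h_{i,k}$ gives $F_k^{i+1}$. Very small values, below a large negative power of $T$, contribute at most $\lambda/T$ uniformly. Values above a large power of $T$ do not occur. By pigeonholing, we can therefore choose the $h_{i,k}$ in turn, and shrink $U$ by a logarithmic factor, so that
\[ (F_k^i)^\sharp\gtrapprox\lambda\quad\text{on }U,\qquad\text{for all }i,k. \]

We record three bounds. First, $\|F_a\|_\infty\lesssim h_{i,k}$. So, by \eqref{eq:pack},
\begin{equation}\label{eq:N}
\lambda/h_{i,k}\lessapprox r_i\lesssim w_iT_i.
\end{equation}
Second, applying (c) at each level gives $\sum_a\|G_a\|_p^p\lesssim(T/T_i)^\beta$. So, by Plancherel's theorem,
\begin{equation}\label{eq:L2}
\|F_k^i\|_2^2\lesssim h_{i,k}^{2-p}(T/T_i)^\beta.
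\end{equation}
Third, let $i<J$, $R=1/w_i$ and $[F]^2=\sup(|F|^2*W_R)$. This norm is translation invariant and monotone in $|F|$. Local Plancherel gives $[\sum H_l]^2\lesssim\mu\sum[H_l]^2$ whenever each ball of radius $1/R$ meets at most $\mu$ of the spectra. At level $i$ we have $\mu\lesssim1$. At level $i+1$ we have $\mu\le\mu_{i+1}$, because $1/R=\sqrt{w_{i+1}}$. Hence
\begin{equation}\label{eq:loc}
[F_k^i]^2\lesssim\sum_a[F_a]^2\lesssim\sum_a[G_a]^2\lesssim\mu_{i+1}r_{i+1}h_{i+1,k}^2\lesssim w_i^{-m}h_{i+1,k}^2.
\end{equation}

\smallskip
\noindent\textit{Step 4: the broad part.} A point $\xi$ of the spectrum of $F_k^i$ is within bounded $\delta_{K^i}$-distance of some $a_j$ with $\nu_j\in\alpha_k$. The affine function $2w_i+\nu_j\cdot(a_j-\cdot)$ is positive on $K^i$, so it is $O(w_i)$ at $\xi$. Thus $\nu_j\cdot(\xi'-\xi)\lesssim w_i$ for all $\xi'\in K^i$. By symmetry, any two points of the spectrum satisfy
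\[ |\nu_{\alpha_k}\cdot(\xi-\xi')|\le\sigma^{2d}|\xi-\xi'|+Cw_i. \]
So Lemma \ref{lem:multi} applies in the coordinates $\nu_{\alpha_k}\cdot\xi$, and the change of coordinates costs $\sigma^{-C}$. With H\"older's inequality we obtain, for $i<J$,
\[ \lambda^{2+2/m}|U|\lessapprox\sigma^{-C}\prod_k\big([F_k^i]^{2/m}\|F_k^i\|_2^2\big)^{1/d}. \]
Let $N_i$ be the geometric mean of $\lambda/h_{i,k}$ over $k$. Insert \eqref{eq:L2} and \eqref{eq:loc}. Then use $p-2=1+4/m$, \eqref{eq:N} and $T_i\gtrsim1/w_i$. This gives
\begin{equation}\label{eq:rec}
\lambda^p|U|\lessapprox\sigma^{-C}w_i^{-1}\frac{N_i^{p-2}}{N_{i+1}^{2/m}}\Big(\frac T{T_i}\Big)^\beta\lessapprox\sigma^{-C}T^\beta w_i^{\beta-1}\Big(\frac{N_i^2}{N_{i+1}}\Big)^{2/m}.
\end{equation}

If $N_J\le1$, then Chebyshev's inequality and \eqref{eq:L2} give $\lambda^p|U|\lessapprox T^\beta w_J$. If $N_J>1$, raise \eqref{eq:rec} to the power $2^{-i}$ and multiply over $0\le i<J$. The factors $N_1,\dots,N_{J-1}$ cancel, $N_0\lessapprox\sigma^{-C}$, and $\prod w_i^{2^{-i}}=\sigma^J$. In both cases, for large $J$,
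\[ \lambda^p|U|\lessapprox T^\beta\sigma^{(\beta_0-1)J/2-C}. \]
Choose $J$ so that this gain exceeds the loss $\sigma^{-C}$ in \eqref{eq:BG} by a factor $\sigma$. Then $\|f\|_p^p\lessapprox T+T^\beta(\sigma^{\beta_0-1}+\sigma)$, which proves \eqref{eq:goal}.
\end{proof}

\end{document}
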